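\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{inftheorem}{Informal Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\welfare}{\mathsf{Welfare}}
\newcommand{\prophet}{\operatorname{Prophet}}
\newcommand{\eaopt}{\operatorname{ExAnteOpt}}

\title{One Tree Suffices:\\ Simpler Proofs for Pricing in Multi-Unit\\
Combinatorial Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller has at least $k$ copies of each item and posts prices to unit-demand
buyers, who have independent values and arrive in an unknown order. Huang
recently proved three results about this model. For every $k$, static prices
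cannot guarantee more than $1/2$ of the optimal welfare. For every $k$, prices
that rise as copies sell cannot guarantee more than $2\sqrt2-2$. With $r\ge2$
such prices per item, a randomized mechanism guarantees
$1/(1+(r/(r+1))^r)-o_k(1)$.

We give simpler, self-contained proofs of all three. The two impossibility
results come from one instance, whose items form a tree. Its analysis consists
of one claim about an item and its children and one telescoping sum. Each bound
is then a short calculation for a single item. For the positive result we keep
Huang's two price schedules, but choose the discount so that one elementary
inequality handles every $r$. The resulting mechanism is deterministic.
\end{abstract}

\section{Introduction}

A ferry company sells seats on several crossings. Each traveler needs one seat,
and she may settle for a second crossing when her favorite is full. The demand
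for a crossing therefore depends on what has sold out elsewhere, and hence on
who books first. How much welfare can the company secure if it must announce its
fares before booking opens?

This is a \emph{multi-unit combinatorial prophet inequality} with unit-demand
buyers. For one item with $k$ copies, a single price is asymptotically
optimal~\cite{HKS07,CDL24}. For many items, Feldman, Gravin, and
Lucier~\cite{FGL15} showed that static prices obtain half of the optimum. Chawla,
Dang, Huang, and Wang~\cite{CDHW25} obtained $1-(k/(k+1))^k$ with
\emph{supply-based} prices, which rise as the copies of an item sell.
Huang~\cite{Huang26} then showed that $1/2$ is tight for static prices at every
supply, and bounded the power of supply-based prices from both sides. We know of
no other proofs of his theorems. The purpose of this paper is to give simpler
ones.

\subsection{Our results}

We recover the three main theorems of~\cite{Huang26} with the same constants,
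benchmarks, and assumptions. The impossibility results allow the seller to
randomize, to withhold copies, and to choose the tie-breaking rule.

\paragraph{1. Static pricing.}
With the guarantee of~\cite{FGL15}, the first result shows that the competitive
ratio of static pricing is exactly $1/2$.

\begin{inftheorem}[Theorem~\ref{thm:static}]
For each $k\ge1$ and $\eta>0$, some unit-demand instance with $k$ copies per item
holds every static pricing to a $1/2+\eta$ fraction of the prophet's welfare in
some fixed order.
\end{inftheorem}

\paragraph{2. Unrestricted supply-based pricing.}
The same construction applies when every copy may have its own price.

\begin{inftheorem}[Theorem~\ref{thm:supply}]
For each $k\ge1$ and $\eta>0$, some unit-demand instance with $k$ copies per item
holds every supply-based pricing to a $2\sqrt2-2+\eta$ fraction of the prophet's
welfare in one of two fixed orders.
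\end{inftheorem}

\paragraph{3. Few prices.}
Write $\alpha_r=1/(1+(r/(r+1))^r)$, so that $\alpha_2=9/13$ and
$\alpha_r\to e/(e+1)$. In~\cite{Huang26}, $r$ prices achieve $\alpha_r$ with
randomization and $\alpha_{r-1}$ without it. Randomization turns out to be
unnecessary.

\begin{inftheorem}[Theorem~\ref{thm:few}]
For each fixed $r\ge2$ and generic unit-demand buyers, a deterministic mechanism
with at most $r$ prices per item obtains an $\alpha_r-o_k(1)$ fraction of the
ex-ante optimum in every fixed order.
\end{inftheorem}

\subsection{Technical overview}

\paragraph{The idea we inherit.}
Give an item many \emph{flexible} buyers whose values are just above $1$. If it
were the only item, the seller could tune its price to admit any desired number
of them. Huang prevents this by giving each flexible buyer $T$ random backup
items. Rare \emph{blockers} who arrive early exhaust a few backups. This raises
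the chance that one backup is unattractive by a factor $1+\sigma$, and the
chance that all $T$ are unattractive by $(1+\sigma)^T$. The arrival order thus
controls the scale of demand. We use this idea, together with his geometrically
decreasing values, his treatment of zero prices, and the single-item tradeoffs
behind his two constants.

\paragraph{One tree for both upper bounds.}
The seller's natural defense is to make the backups expensive.
In~\cite{Huang26} an expensive item still serves its high-value buyers, and
backups are drawn from all deeper layers of the instance. The analysis must then
follow how these shared layers are depleted. It does so separately for two
instances, with concentration bounds for the exhausted backups, and the static
case needs a further claim about competition between high and ordinary values.

We make the defense more costly. A flexible buyer values a backup at twice the
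largest value of the buyers whom that backup is meant to serve. A backup priced
out of her reach therefore loses \emph{all} of its own welfare. The loss pays for
whatever the seller gains one level up, so backups can come from the next level
alone. We arrange the items in a tree and let each item use only its children.
Gains and losses telescope down the tree.

The probabilistic argument now concerns one item and its children. With enough
children no backup is drawn twice, so the flexible buyers behave like
independent bidders for a single item. There is no depletion to estimate and no
need to count exhausted backups. The resulting claim does not depend on the
item's other buyers, which is why it serves both theorems.

\paragraph{Few prices.}
Here the simplification is more modest. The two schedules, the calibration of
their base prices, and the stockout estimate (Claim~\ref{clm:reserve}) are
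Huang's, and we prove them in full. We change the discount in the second
schedule so that it targets exactly the number of discounted copies. This
removes a truncation at $2/3$ of the supply and a duality-gap term. It also
replaces the calculus in the final comparison by Bernoulli's inequality. Each
schedule has a guarantee that holds in every order, so the seller can just post
the one with the larger guarantee.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:upper} proves both
upper bounds, and Section~\ref{sec:few} proves the guarantee for few prices.
Each of these two sections uses one probabilistic claim, proved in
Appendices~\ref{app:threshold} and~\ref{app:reserve} respectively.
Section~\ref{sec:related} covers other related work.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Buyers and benchmarks.}
There are $m$ items with supplies $K=(k_1,\dots,k_m)$, and $k=\min_jk_j$. Each of
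$n$ buyers independently draws nonnegative item values $(v_{ij})_j$ from a known
distribution and values a bundle $S$ at $\max_{j\in S}v_{ij}$. We write
$\prophet$ for the expected welfare of the best allocation in hindsight. The
benchmark $\eaopt\ge\prophet$, assumed finite, is the best expected welfare when
the supply constraints need only hold in expectation. For a price vector
$z\ge0$, let $U(z)=\sum_i\E[\max_j(v_{ij}-z_j)_+]$. A buyer's value for any
bundle is at most $\max_j(v_{ij}-z_j)_+$ plus the bundle's price, so
\begin{equation}\label{eq:dual}
 \eaopt\le U(z)+K\cdot z .
\end{equation}

\paragraph{Pricing mechanisms.}
A \emph{supply-based} mechanism fixes prices $0\le p_{j,1}\le p_{j,2}\le\cdots$
for the successive copies of each item $j$. A withheld or nonexistent copy has
price $\infty$. The mechanism is \emph{static} if all finite prices of each item
are equal. The seller may draw the prices at random before the sale. Buyers then
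arrive in a fixed order $\pi$, unknown to the seller, and each takes a
utility-maximizing bundle at the current prices. We write $\welfare(M;\pi)$ for
the expected welfare of mechanism $M$.

\paragraph{Tie-breaking.}
Section~\ref{sec:upper} allows any tie-breaking rule, including one that the
seller chooses and that depends on the history. Section~\ref{sec:few} assumes, as
in~\cite{Huang26}, that buyers are \emph{generic}: at each fixed price vector, a
buyer's utilities for the individual items and for buying nothing are almost
surely distinct.

\section{Upper Bounds}\label{sec:upper}

\begin{theorem}\label{thm:static}
For all integers $k,L\ge1$ and every $\eta\in(0,1)$, there are a unit-demand
instance with exactly $k$ copies of each item and orders $\pi_1,\dots,\pi_L$ such
that every randomized static mechanism $M$ satisfies
\[
 \frac1L\sum_{b=1}^L\welfare(M;\pi_b)
 \le\Bigl(\frac12+\frac1{2L}+\eta\Bigr)\prophet .
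\]
\end{theorem}

\begin{theorem}\label{thm:supply}
Let $w=2-\sqrt2$. For every integer $k\ge1$ and every $\eta>0$, there are a
unit-demand instance with exactly $k$ copies of each item and orders
$\pi_0,\pi_1$ such that every randomized supply-based mechanism $M$ satisfies
\[
 w\,\welfare(M;\pi_0)+(1-w)\,\welfare(M;\pi_1)
 \le(2\sqrt2-2+\eta)\prophet .
\]
\end{theorem}

Some order is no better than the average, so these imply the first two informal
theorems.

\subsection{The tree construction}\label{sec:tree}

The input is $k$, $L$, a number $H\ge2$, and a finite list of independent
\emph{regular} buyers for a single item, with values in $[0,H]$. Add $k$ buyers
of value $1$ to the list, and let $P$ be the expected sum of the $k$ largest
values. Thus $k\le P\le kH$. Fix a small $\eps>0$. In this section, $O(\cdot)$
hides only factors depending on $k,L,H$.

\paragraph{The instance.}
Let $d=\lceil1/\eps\rceil$, and let $T,N,R$ be the integers supplied by
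Claim~\ref{clm:threshold} below; they satisfy $k\le N\le\eps R$. The items are
the nodes of a complete $R$-ary tree with depths $0,\dots,d$, and each has $k$
copies. An item $j$ at depth $\ell$ has \emph{scale} $a_j=R^{-\ell}$, so the
scales at each depth sum to $1$. Each item $j$ has the following buyers, except
that leaves have only the last two kinds. All draws are independent, and
unlisted values are zero.
\begin{itemize}[leftmargin=*,itemsep=2pt]
 \item \emph{Regular buyers:} a copy of the given list, with values for $j$
 multiplied by $a_j$.
 \item \emph{Flexible buyers:} $N$ buyers, each of whom draws $\theta$ uniformly
 from $[0,1/R]$ and draws $T$ children of $j$ uniformly with replacement. She
 values $j$ at $(1+\theta)a_j$ and each drawn child $c$ at $2Ha_c$.
 \item \emph{Blockers:} $L$ batches of $k$ buyers. Each is \emph{active} with
 probability $\eps$, in which case she values $j$ at $3Ha_j$.
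 \item \emph{Initial buyers:} $k$ buyers who value $j$ at $\eps a_j$.
\end{itemize}

\paragraph{Arrival orders and the benchmark.}
For $0\le b\le L$, the order $\pi_b$ is
\[
 \text{initial buyers}\ \to\ \text{blocker batches }1,\dots,b\ \to\
 \text{regular and flexible buyers}\ \to\ \text{other blockers}.
\]
The first stage is identical in all orders. The third stage goes item by item,
parents before children. Within an item, regular buyers come first if $b=0$, and
flexible buyers come first if $b\ge1$. The prophet can give each non-leaf item to
its own regular and flexible buyers, so $\prophet\ge dP$.

\paragraph{The pricing tradeoff.}
Condition on the seller's randomness and on the purchases of the initial buyers,
neither of which depends on $b$. From now on, prices refer to the copies that
remain. None of these is free: otherwise its item was free throughout the first
stage, and the item's $k$ initial buyers would have exhausted it. Hence each
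later buyer takes at most one item, and only an item that she values.

Call an item $j$ \emph{dead} if its first price exceeds $Ha_j$, and \emph{live}
otherwise. Call a non-leaf item \emph{exposed} if at least $\eps R$ of its
children are live. At an exposed item, the order decides where the flexible
buyers stop buying.

\begin{claim}\label{clm:threshold}
There are integers $T,N,R$, depending only on $k,L,\eps$ and satisfying
$k\le N\le\eps R$, for which every exposed item $j$ has thresholds
$0=\tau_0<\tau_1<\dots<\tau_L<\tau_{L+1}=\infty$ with the following property. In
each order $\pi_b$, with probability at least $1-3\eps$,
\begin{enumerate}[label=(\roman*),itemsep=1pt]
 \item no copy of $j$ priced at most $\tau_b$ is left after the flexible buyers
 of $j$, and
 \item these buyers take no copy of $j$ priced above $\tau_{b+1}$.
\end{enumerate}
\end{claim}

The proof is in Appendix~\ref{app:threshold}.

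\paragraph{From one item to the tree.}
Define the \emph{local welfare} of a non-leaf item $j$ as follows. Each of its
regular buyers who buys $j$ contributes her value divided by $a_j$, and each of
its flexible buyers who buys $j$ contributes $1$. Local welfare has expectation
at most $P$, and it is zero if $j$ is dead. It never exceeds $kH$, so the failure
event in Claim~\ref{clm:threshold} adds only $O(\eps)$ to its expectation.

Fix a probability distribution over the orders, and let $W_j$ be the expected
local welfare of $j$ in a random order.

\begin{lemma}\label{lem:tree}
If $\beta\ge P/2$ and $W_j\le\beta+O(\eps)$ for every exposed item $j$, then the
expected welfare is at most $(\beta/P+O(\eps))\prophet$.
\end{lemma}

\begin{proof}
Let $\chi_j$ indicate that $j$ is dead, and let $\delta_j$ be the fraction of its
children that are dead. Every non-leaf item satisfies
\begin{equation}\label{eq:charge}
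 W_j\le\beta+\frac P2(\delta_j-\chi_j)+O(\eps).
\end{equation}
If $j$ is dead, this holds because $W_j=0$ and $\beta\ge P/2$. If $j$ is live and
exposed, it follows from the hypothesis. If $j$ is live and not exposed, it holds
because $\delta_j>1-\eps$ and $W_j\le P$.

Multiply \eqref{eq:charge} by $a_j$ and sum over non-leaf items. Since
$a_j\delta_j$ is the sum of $a_c\chi_c$ over the children $c$ of $j$, the middle
terms telescope, and
\[
 \sum_ja_jW_j\le d\beta+P/2+O(\eps d).
\]
The remaining welfare is $O(\eps)$ per depth: at most $k\eps$ from initial
buyers, $3HLk\eps$ from blockers, $2HN/R$ from flexible buyers who take a child,
and $k/R$ from the increments $\theta$. Now use $\prophet\ge dP$ and
$1/d\le\eps$.
\end{proof}

The bounds below are uniform over the outcomes on which we conditioned, so they
hold for randomized mechanisms.

\subsection{A $1/2$ bound for static pricing}

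\begin{proof}[Proof of Theorem~\ref{thm:static}]
Use one regular buyer, whose value is $H=1+k/\eta$ with probability $\eta$ and
zero otherwise. Then $P=k+\eta(H-1)=2k$. Choose the order uniformly from
$\pi_1,\dots,\pi_L$.

Consider an exposed item with price $p$, on the event in
Claim~\ref{clm:threshold}. If $p\le\tau_b$, the item is gone before its regular
buyer arrives, and the local welfare is at most $k$. If $p>\tau_{b+1}$, no
flexible buyer of the item takes it. The local welfare is then at most the
regular buyer's unscaled value, whose mean is $\eta H=k+\eta$. At most one $b$
has $\tau_b<p\le\tau_{b+1}$, and for it we use the bound $P=2k$. Hence
Lemma~\ref{lem:tree} applies with $\beta=k+\eta+k/L$. Since
$\beta/P\le\frac12+\frac1{2L}+\frac\eta2$, it suffices to take $\eps$ small.
\end{proof}

\subsection{A $2\sqrt2-2$ bound for supply-based pricing}

\begin{proof}[Proof of Theorem~\ref{thm:supply}]
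Let $L=1$ and $H=1+\sqrt2$. Use $k$ regular buyers, each with value $H$ or $0$
with equal probability. Then $P=(H+1)k/2$. Give $\pi_0$ and $\pi_1$ probabilities
$w$ and $1-w$.

Consider an exposed item, on the event in Claim~\ref{clm:threshold}. Let $s$ be
the number of its copies priced at most $\tau_1$, and let $X$ be the number of
its regular buyers with positive value. In $\pi_0$, its flexible buyers come
after its regular buyers and buy only among the first $s$ copies, so the two
groups together buy at most $\max\{s,X\}$ copies. In $\pi_1$, at most $k-s$
copies are left for the regular buyers. The local welfare in the two orders is
therefore at most
\[
 \max\{s,X\}+(H-1)X\qquad\text{and}\qquad k+(H-1)\min\{X,k-s\}.
\]
We have $(1-w)(H-1)=w$. Also $\E\max\{s,X\}+\E\min\{X,k-s\}=k$, because $X$ and
$k-X$ have the same distribution. The weighted average of the two bounds thus has
expectation
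\[
 \beta=wk+w(H-1)k/2+(1-w)k=\sqrt2\,k .
\]
Since $\beta/P=2\sqrt2-2$, Lemma~\ref{lem:tree} with small $\eps$ gives the
theorem.
\end{proof}

\section{Supply-Based Pricing with Few Prices}\label{sec:few}

\begin{theorem}\label{thm:few}
For every $r\ge2$ and generic unit-demand buyers, there is a deterministic
supply-based mechanism $M$ with at most $r$ prices per item such that, in every
fixed order $\pi$,
\[
 \welfare(M;\pi)\ge
 \Bigl(\alpha_r-O\bigl(\sqrt{\log k/k}+r/k\bigr)\Bigr)\eaopt .
\]
\end{theorem}

Notation in this section is independent of Section~\ref{sec:upper}, and hidden
constants are absolute. Put $\xi=\sqrt{2\ln k/k}$, $\eps=2\xi+r/k$, and
$\kappa_j=(1-\eps)k_j$. We may assume $\eps\le1/2$, since otherwise the theorem
is trivial.

We may also assume that each buyer takes at most one item. To arrange this, apply
the construction to the values $v_{ij}-\gamma$ and then add $\gamma>0$ to every
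price. The right side of \eqref{eq:dual} needs an extra $n\gamma$, which is
negligible for $\gamma=\eaopt/(nk)$. Nothing below requires nonnegative values,
so we suppress $\gamma$.

\subsection{Choosing the prices}

A buyer's \emph{favorite} at prices $z\ge0$ is her best item, provided it gives
positive utility. Let $N_j(z)$ be the number of buyers whose favorite is $j$. Let
$C_j(z)=\E N_j(z)$, and let $Q_j(z)$ be the expected total value of these buyers
for $j$. By genericity and dominated convergence, $C_j$ and $Q_j$ are continuous
and $\partial U/\partial z_j=-C_j$.

\paragraph{Base prices.}
For $x>0$, let $F_j(x)=x\bigl(1+\frac{\kappa_j-x}{rx}\bigr)^r$. Then
$F_j\ge\kappa_j$ by Bernoulli's inequality, and $F_j(x)\to\infty$ as $x\to0$. Map
$z$ to the vector with coordinates $Q_j(z)/F_j(C_j(z))$, read as zero when
$C_j(z)=0$. This is a continuous self-map of the box
$\prod_j[0,\sum_i\E|v_{ij}|/\kappa_j]$. By Brouwer's theorem it has a fixed point
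$a$. Write $C_j=C_j(a)$, $Q_j=Q_j(a)$, and $q_j=\kappa_j-C_j$.

If $C_j=0$, then $a_j=Q_j=0$. Otherwise $a_jF_j(C_j)=Q_j>a_jC_j$, which forces
$q_j>0$, and
\begin{equation}\label{eq:calibrate}
 Q_j=a_jC_jg_j^r\ge a_j\kappa_j,\qquad\text{where } g_j=1+\frac{q_j}{rC_j}.
\end{equation}

\paragraph{Discounted prices.}
Let $d$ minimize $U(z)+q\cdot z$ over $0\le z\le a$. First-order optimality gives
$C_j(d)\ge q_j$ whenever $d_j>0$. Comparing $d$ with $a$ and then using
\eqref{eq:dual},
\begin{equation}\label{eq:benchmark}
 D:=U(a)+q\cdot a+C\cdot d\ \ge\ U(d)+\kappa\cdot d\ \ge\ (1-\eps)\eaopt .
\end{equation}

\subsection{Two schedules}

The two schedules aim at the welfare targets
\[
 Q=\sum_jQ_j=U(a)+C\cdot a\qquad\text{and}\qquad S=U(a)+q\cdot d .
\]
As in~\cite{FGL15,CDHW25}, we split welfare into utility and revenue. Let $f_j$
be the price of $j$ at the end of the sale, with $f_j=\infty$ if it sold out.
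Then
\begin{equation}\label{eq:utility}
 \E[\text{total utility}]\ge\sum_j\E\bigl[\one\{f_j<\infty\}(Q_j-C_jf_j)\bigr].
\end{equation}
Indeed, a buyer's values are independent of the prices she faces, so her expected
utility equals that of an independent copy of her who faces the same prices. If
the copy's favorite at $a$ is $j$, she can buy it for at most $f_j$. She is
independent of $f$, so summing over buyers gives \eqref{eq:utility}.

For revenue, suppose the sale opens at prices $z$. As long as $j$ still costs
$z_j$, every buyer counted in $N_j(z)$ buys it, since other prices only rise.
This count is a sum of independent indicators, so its variance is at most its
mean. Hence, for $0<t\le C_j(z)$,
\begin{equation}\label{eq:shortfall}
 \E(t-N_j(z))_+\le\frac{t}{C_j(z)}\,\E\bigl(C_j(z)-N_j(z)\bigr)_+\le\sqrt t .
\end{equation}
We will also use $\sum_ja_j\sqrt{\kappa_j}=O(k^{-1/2})Q$, which follows from
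\eqref{eq:calibrate}.

\begin{lemma}\label{lem:geometric}
Some mechanism with at most $r$ prices per item has expected welfare at least
$Q-O(k^{-1/2})Q$ in every order.
\end{lemma}

\begin{proof}
Price items with $C_j=0$ at $a_j=0$. Split every other item into $r$ blocks of
sizes $C_j+q_j/r,\ q_j/r,\ \dots,\ q_j/r$, each rounded up. These fit because
$\kappa_j+r\le k_j$, and spare copies join the last block. Block $\ell$ has price
$a_jg_j^{\ell-1}$. By induction, selling the first $\ell\ge1$ blocks earns at
least $a_jC_jg_j^\ell$.

Add the revenue of $j$ to its term in \eqref{eq:utility}. If $j$ sells out, the
revenue alone is at least $Q_j$. If the sale ends in a block after the first, the
revenue is at least $C_jf_j$, so the sum is again at least $Q_j$. If it ends in
the first block, the revenue is at least $a_jN_j(a)$. In every case the sum is at
least $Q_j-a_j(C_j-N_j(a))_+$. Now apply \eqref{eq:shortfall} and sum over items.
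\end{proof}

The second schedule sells the first $\lceil q_j\rceil$ copies of each item $j$ at
$d_j$. It \emph{reserves} the other copies at a price $p_j\ge a_j$, chosen by the
next claim. The proof is in Appendix~\ref{app:reserve}.

\begin{claim}\label{clm:reserve}
There are prices $p\ge a$ with $C\cdot(p-a)=O(k^{-1/2})U(a)$ such that, under
this schedule and in every order, each item sells out with probability at most
$1/k$.
\end{claim}

\begin{lemma}\label{lem:discount}
This two-price mechanism has expected welfare at least $S-O(k^{-1/2})Q$ in every
order.
\end{lemma}

\begin{proof}
By \eqref{eq:utility} and Claim~\ref{clm:reserve}, the expected utility is at
least $(1-1/k)U(a)-C\cdot(p-a)$, which is at least $U(a)-O(k^{-1/2})Q$. Item $j$
earns at least $d_j\min\{q_j,N_j(d)\}$. Since $C_j(d)\ge q_j$ whenever $d_j>0$,
\eqref{eq:shortfall} shows that this has expectation at least
$d_jq_j-a_j\sqrt{\kappa_j}$.
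\end{proof}

\subsection{Taking the better schedule}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Post the first schedule if $Q\ge S$ and the second otherwise. By the two lemmas
and \eqref{eq:benchmark}, it suffices to show that $\max\{Q,S\}\ge\alpha_rD$. Let
$\Gamma=(1+1/r)^r$, so that $\alpha_r=\Gamma/(1+\Gamma)$. We prove
\begin{equation}\label{eq:compare}
 \frac Q\Gamma\ge(D-Q)-\frac{S-Q}{r+1}.
\end{equation}
This rearranges to $(1-\lambda)Q+\lambda S\ge\alpha_rD$ with
$\lambda=\alpha_r/(r+1)\in(0,1)$, which is enough.

We check \eqref{eq:compare} item by item. Items with $C_j=0$ contribute nothing.
For any other item, put $s=(q_j/C_j-1)/(r+1)>-1$. By \eqref{eq:calibrate}, the
item contributes $a_jC_j(1+s)^r$ to the left side. To the right side it
contributes
\[
 a_jq_j+d_jC_j-a_jC_j-\frac{d_jq_j-a_jC_j}{r+1},
\]
which is affine in $d_j\in[0,a_j]$. In units of $a_jC_j$, this equals $1+rs$ at
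$d_j=a_j$ and $1+rs+s-\frac r{r+1}$ at $d_j=0$. Both are at most $(1+s)^r$,
because $(1+s)^r\ge1+rs+(s_+)^2$ and $(s_+)^2\ge s-\frac14$.
\end{proof}

The deterministic bound $\alpha_{r-1}-O(k^{-1/2}+r/k)$ of~\cite{Huang26}, with its
smaller error term, also follows. Lemma~\ref{lem:geometric} needs only
$\eps=r/k$. The AM--GM inequality gives $Q_j\ge(r/(r-1))^{r-1}a_jq_j$, so
$(1-\eps)\eaopt\le U(a)+\kappa\cdot a=Q+q\cdot a\le Q/\alpha_{r-1}$.

\section{Further Related Work}\label{sec:related}

\paragraph{Ties and coordination.}
Cohen-Addad, Eden, Feldman, and Fiat~\cite{CEFF16} show that static prices can
lose a third of the welfare in a matching market when ties are broken
adversarially. Hsu, Morgenstern, Rogers, Roth, and Vohra~\cite{HMRRV16} study
over-demand at Walrasian prices for generic valuations.
Claim~\ref{clm:threshold} can be read as giving the arrival order the power to
break near-ties among the flexible buyers, even when the seller controls exact
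ties.

\paragraph{Large supply.}
Static prices are nearly optimal for generic buyers once $k$ is large compared
with $\log m$; see the discussion in~\cite{CDHW25}. Teng and Wang~\cite{TW26}
learn such prices from samples. Hard instances must therefore have many items,
and we have not tried to make our tree small.

\section{AI Disclosure}

This paper and its proofs were produced by an AI model. They have not been
refereed or formally verified.

\appendix

\section{Proof of Claim~\ref{clm:threshold}}\label{app:threshold}

\begin{proof}
Let $\sigma=\eps^{k+1}(1-\eps)^{Lk}$. Choose $T$, then $N$, then $R$ so that
\[
 (1+\sigma)^T\ge4k/\eps^2,\qquad N\sigma^T\ge4k/\eps,\qquad R\ge(NT)^2/\eps .
\]
Fix an exposed item $j$, and rescale so that $a_j=1$.

\paragraph{One backup.}
Draw a uniform child $c$ of $j$, and let $e$ be the number of active blockers in
its first $b$ batches. Each of them buys $c$ if its price is below $3H/R$. After
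they arrive, the positive part of the utility that $c$ offers as a backup is
therefore
\[
 Z_b=(2H/R-p_{c,e+1})_+ .
\]
For $b\ge1$ we have $Z_b\le Z_{b-1}$. With probability at least $\sigma$, the
child is live, its first $b-1$ batches are inactive, and all of batch $b$ is
active. In that case $Z_{b-1}\ge H/R$ and $Z_b=0$. So, for $0<x\le1/R$,
\begin{equation}\label{eq:step}
 \Pr[Z_b<x]\ \ge\ \Pr[Z_{b-1}<x]+\sigma\ \ge\ (1+\sigma)\Pr[Z_{b-1}<x].
\end{equation}

\paragraph{Thresholds.}
A \emph{bid} in order $\pi_b$ is $1+\theta$ minus the maximum of $T$ independent
copies of $Z_b$. It exceeds $p$ with probability
\[
 G_b(p)=\E_\theta\bigl[\Pr[Z_b<1+\theta-p\mid\theta]^T\bigr].
\]
This function is nonincreasing, vanishes at $1+1/R$, and is continuous because
$\theta$ has no atoms. For $b\ge1$, \eqref{eq:step} gives $G_b(1)\ge\sigma^T$ and
$G_b(p)\ge(1+\sigma)^TG_{b-1}(p)$ for all $p\ge1$. For $1\le b\le L$, we can
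therefore choose $\tau_b\ge1$ with
\[
 NG_b(\tau_b)=4k/\eps,\qquad\text{and then}\qquad NG_{b-1}(\tau_b)\le\eps .
\]
The thresholds increase, since $G_b(\tau_{b+1})<G_b(\tau_b)$ for $1\le b<L$.

\paragraph{Flexible buyers act as independent bidders.}
Attach a fresh independent set of blocker values to each of the $NT$ draws made
by the flexible buyers of $j$. Computed from these sets, their $N$ bids are
independent with tail $G_b$. Let the actual blockers of each drawn child use the
set attached to its first draw; this gives them the correct distribution.

Except with probability $(NT)^2/R\le\eps$, the draws are all distinct. In that
case, when a flexible buyer of $j$ arrives, only the first $b$ blocker batches
can have changed the prices of her backups. (The regular and flexible buyers of
the children come later.) She therefore buys $j$ if its price is below her bid,
and does not if its price is above.

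For $b\ge1$, the number of bids above $\tau_b$ is binomial with mean $4k/\eps$.
By Chebyshev's inequality it is at least $k$, except with probability $\eps$. If
a copy priced at most $\tau_b$ remained, all these bidders would have bought $j$
and exhausted it. This gives~(i), which is trivial for $b=0$. For $b<L$, no bid
exceeds $\tau_{b+1}$, except with probability $NG_b(\tau_{b+1})\le\eps$. This
gives~(ii), which is trivial for $b=L$. The three failure probabilities sum to
at most $3\eps$.
\end{proof}

\section{Proof of Claim~\ref{clm:reserve}}\label{app:reserve}

The argument is that of~\cite[Appendix~B.4]{Huang26}, adapted to our parameters.

\begin{proof}
Let $\rho=1/k$ and $c=C+\xi K$. Item $j$ has $R_j=k_j-\lceil q_j\rceil$ reserved
copies, and $c_j+\xi k_j\le R_j\le k_j$.

\paragraph{Reserve prices.}
At prices $z$, let each buyer list the items of positive utility from best to
worst, and give position $\ell$ the weight $\rho^{\ell-1}$. Let $\Psi(z)$ be the
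expected weighted sum of utilities over all lists. Then
$U\le\Psi\le U/(1-\rho)$. Each buyer's list maximizes her weighted sum among all
ordered lists, and it is almost surely the unique maximizer. Hence
$-\partial\Psi/\partial z_j$ is the expected total weight of $j$.

Let $p$ minimize $\Psi(z)+c\cdot z$ over $z\ge a$; a minimizer exists because
$c>0$. Let $\lambda_{ij}$ be the expected weight of $j$ in buyer $i$'s list at
$p$. First-order optimality gives $\sum_i\lambda_{ij}\le c_j$. By convexity of
$U$ and optimality of $p$,
\[
 U(a)+(c-C)\cdot(p-a)\le U(p)+c\cdot(p-a)\le\Psi(p)+c\cdot(p-a)
 \le\Psi(a)\le\frac{U(a)}{1-\rho}.
\]
Since $c-C=\xi K\ge\xi C$, we get
$C\cdot(p-a)\le\frac{\rho}{\xi(1-\rho)}U(a)=O(k^{-1/2})U(a)$.

\paragraph{Stockouts.}
Number the buyers in order of arrival, and let $X_j(t)$ count the reserved copies
of $j$ sold to the first $t$ buyers. Put
\[
 y_j(t)=(1+\xi)^{X_j(t)-R_j},\qquad
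 \mu_j(t)=(1+\xi)^{-R_j}\exp\Bigl(\xi\sum_{i\le t}\lambda_{ij}\Bigr).
\]
Thus $y_j=1$ when $j$ is sold out. Since $\ln(1+\xi)\ge\xi-\xi^2/2$,
\[
 \mu_j(t)\le\exp\bigl(-\xi(R_j-c_j)+\xi^2k_j/2\bigr)\le e^{-\xi^2k/2}=\rho .
\]
For a set $J$ of items, write $y_J$ and $\mu_J$ for the products over $J$. We
show by induction on $t$ that $\E y_J(t)\le\mu_J(t)$ for every $J$. The case
$J=\{j\}$ and $t=n$ then proves the claim.

Equality holds at $t=0$. For the step, let $I$ indicate that buyer $t$ takes a
reserved copy from $J$, so that $y_J(t)=(1+\xi I)\,y_J(t-1)$. Condition on her
values, which are independent of the past. If her list at $p$ misses $J$, then
$I=0$. Otherwise, let $A$ be the set of items ahead of the first member of $J$ on
her list. Available items never cost more than $p$, so she takes a reserved copy
from $J$ only if all of $A$ is sold out. Thus $I\le y_A(t-1)$, and
\[
 \E[I\,y_J(t-1)\mid v_t]\le\mu_{J\cup A}(t-1)\le\rho^{|A|}\mu_J(t-1).
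\]
The factor $\rho^{|A|}$ is at most the total weight of $J$ in her list. Averaging
over her values gives
\[
 \E y_J(t)\le\Bigl(1+\xi\sum_{j\in J}\lambda_{tj}\Bigr)\mu_J(t-1)\le\mu_J(t).
 \qedhere
\]
\end{proof}

\end{document}
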